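\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[top=25mm,bottom=25mm,left=27mm,right=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Sone}{\mathbb S^1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Short proofs of Pathak's theorems]{Short proofs of Pathak's theorems on \\ zeros of generalized Ramanujan polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11B68, 30C15}
\keywords{Generalized Ramanujan polynomial, Dirichlet character, Enestr\"om--Kakeya theorem, Poisson kernel}

\begin{abstract}
Pathak recently settled two conjectures of Berndt and Straub on polynomials attached to real nonprincipal Dirichlet characters. All zeros of $R_k(x;\chi,\psi)$ are unimodular. The nonzero zeros of $S_{2n}(x;\chi,\chi)$ are unimodular with at most four purely imaginary exceptions, and there are no exceptions if $\chi$ is primitive and even. We give short proofs of both theorems in full generality. The first follows from an identity of Enestr\"om--Kakeya type. For the second, we write the values of the polynomial at suitable roots of unity as a series of Poisson kernels, and one inequality, valid for all the characters at once, shows that the first term dominates.
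\end{abstract}

\maketitle

\section{\bf Introduction}

The period polynomial of a cusp form is a generating function for the critical values of its $L$-function. Because of the functional equation, its zeros are symmetric about a circle when the form is a newform of even weight $k\geq4$ on $\Gamma_0(N)$. Jin, Ma, Ono and Soundararajan \cite{JMOS} proved that they all lie on that circle, following work in level one by Conrey, Farmer and Imamo\u glu \cite{CFI} and by El-Guindy and Raji \cite{EGR}.

For Eisenstein series of level one, the odd part of the period function is essentially a \textit{Ramanujan polynomial}, whose coefficients are products of two Bernoulli numbers. Murty, Smyth and Wang \cite{MSW} showed that its nonreal zeros lie on the unit circle $\Sone$. Several variants were treated by Lal\'in and Rogers \cite{LR}, and the full period function by Lal\'in and Smyth \cite{LS}.

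Berndt and Straub \cite{BS} carried the question over to Eisenstein series with characters. If $\chi$ is a Dirichlet character modulo $N$, define $B_{m,\chi}$ by
\[
\sum_{m\geq0}B_{m,\chi}\frac{t^m}{m!}=\sum_{a=1}^{N}\chi(a)\frac{te^{at}}{e^{Nt}-1}.
\]
For nonprincipal characters $\chi$ modulo $L$ and $\psi$ modulo $M$ we have $B_{0,\chi}=B_{0,\psi}=0$, and the two families of \cite{BS} are
\begin{align}
S_k(x;\chi,\psi)&=\sum_{s=1}^{k-1}\frac{B_{s,\chi}}{s!}\frac{B_{k-s,\psi}}{(k-s)!}\left(\frac{Lx}{M}\right)^{k-s-1},\label{Sdef}\\
R_k(x;\chi,\psi)&=\sum_{s=1}^{k-1}\frac{B_{s,\chi}}{s!}\frac{B_{k-s,\psi}}{(k-s)!}\left(\frac{x-1}{M}\right)^{k-s-1}(1-x^{s-1}).\label{Rdef}
\end{align}
For real characters, Berndt and Straub conjectured that $\Sone$ contains all zeros of $R_k(x;\chi,\psi)$ and all nonzero zeros of $S_{2n}(x;\chi,\chi)$ \cite[Conjectures 7.3 and 7.9]{BS}. Pathak \cite{P} proved the first conjecture and found the correct form of the second. We give new proofs of these two results, which are the main theorems of \cite{P}.

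\begin{theorem}[Pathak, {\cite[Theorem 1.1]{P}}]\label{mainR}
Let $\chi$ and $\psi$ be real nonprincipal characters, not necessarily primitive. Unless $R_k(x;\chi,\psi)$ vanishes identically, all its zeros lie on $\Sone$.
\end{theorem}

\begin{theorem}[Pathak, {\cite[Theorems 1.2 and 4.1]{P}}]\label{mainS}
Let $\chi$ be a real nonprincipal character, not necessarily primitive, with $S_{2n}(x;\chi,\chi)\not\equiv0$. Either all nonzero zeros of $S_{2n}(x;\chi,\chi)$ lie on $\Sone$, or those off $\Sone$ are four simple zeros
\[
\pm i\sqrt\rho,\qquad \pm i/\sqrt\rho,\qquad \rho>1.
\]
The first alternative holds if $\chi$ is primitive and even, and also if $\chi$ is odd and $B_{1,\chi}=0$.
\end{theorem}

The second alternative does occur. For the quadratic character modulo $163$, it is computed in \cite{P} that $12S_6=21322561(x^4+1)+64310700x^2$, which has no zero on $\Sone$.

To our knowledge, the only earlier proofs are those of \cite{P}. There, all but two zeros of $R_k$ are found by counting sign changes, with a separate estimate for conductor $3$, and the last two by a study of the real axis. We write instead $R_k(x)=P(x)\pm x^{k-2}P(1/x)$ and show by one summation by parts that $P$ has no zero in the open unit disk. The only estimate needed is that the coefficients of $P$, in a suitable variable, decrease from the second one on. The passage from $P$ to $R_k$ is a well-known principle (see \cite[Theorem 1]{LS}). It was applied to period polynomials in \cite{EGR}, and Diamantis and Rolen \cite{DR} combined it with the Enestr\"om--Kakeya theorem. Lemma~\ref{EK} is a version of that theorem in which the size of the constant term is unrestricted.

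For $S_{2n}$ we keep the frame of \cite{P}: the reduction to a reciprocal polynomial $H$ of degree $d$, and the idea of testing its sign where $y^d=-1$. Most of the work in \cite{P} goes into verifying these signs. Each coefficient of $H$ is compared with $1$, and the characters are divided into five classes with their own numerical bounds \cite[Lemmas 2.5--2.7, Propositions 4.1, 4.3 and 4.4]{P}. Here we expand the coefficients in Dirichlet series and sum over the powers of $y$ first. The sums are geometric and produce positive Poisson kernels, after which the single inequality \eqref{final} covers every character. (The same Dirichlet series appears in \cite[Section 5]{P}, where it serves to prove transcendence results.) The last sentence of Theorem~\ref{mainS} follows from the monotonicity of Euler factors and a criterion from \cite{LL,LS}, whose proof we include. No result of \cite{P} is used in our proofs.

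\section{\bf Preliminaries}

\subsection{Bernoulli numbers as Euler products}
Let $\chi$ be real and nonprincipal modulo $N$. Let $\chi^*$ be the primitive character inducing it, $f\geq3$ its conductor, and $T$ the set of primes that divide $N$ but not $f$. We use the following classical facts. For $m\geq1$ we have $L(m,\chi^*)>0$. The number $B_{m,\chi}$ is zero unless $\chi(-1)=(-1)^m$, and in that case
\begin{equation}\label{classical}
\frac{B_{m,\chi}}{m!}=C_\chi\left(\frac{f}{2\pi i}\right)^mL(m,\chi^*)\prod_{p\in T}\bigl(p^{m-1}-\chi^*(p)\bigr),
\end{equation}
where $C_\chi\neq0$ does not depend on $m$. This combines the formula for primitive characters \cite[equation (23)]{BS} with the relation $B_{m,\chi}=B_{m,\chi^*}\prod_{p\in T}(1-\chi^*(p)p^{m-1})$.

Let $\e=\e(\chi)$ be the least index with $B_{\e,\chi}\neq0$. For even $\chi$ we have $\e=2$. For odd $\chi$ we have $\e=3$ if $\chi^*(p)=1$ for some $p\in T$, and $\e=1$ otherwise. In particular,
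\begin{equation}\label{eps}
\e\geq2\quad\text{whenever $\chi^*(p)=1$ for some $p\in T$.}
\end{equation}
The nonzero $B_{s,\chi}$ are those with $s=\e+2r$, $r\geq0$. With $Q=f\prod_{p\in T}p\leq N$ and a real constant $C'_\chi\neq0$, formula \eqref{classical} becomes
\begin{equation}\label{alpha}
\frac{B_{s,\chi}}{s!}=C'_\chi\left(-\frac{Q^2}{4\pi^2}\right)^r\alpha_r,\qquad
\alpha_r=L(s,\chi^*)\prod_{p\in T}\bigl(1-\chi^*(p)p^{1-s}\bigr)>0.
\end{equation}
For $s\geq2$ we have the Euler product $\alpha_r=\prod_pv_p(r)$, where
\begin{equation}\label{euler}
v_p(r)=\frac1{1-\chi^*(p)p^{-s}}\quad(p\notin T),\qquad
v_p(r)=\frac{1-\chi^*(p)p^{1-s}}{1-\chi^*(p)p^{-s}}\quad(p\in T).
\end{equation}
Setting $t_p=1$ for $p\notin T$ and $t_p=1-p$ for $p\in T$, we can write both cases as
\begin{equation}\label{series}
v_p(r)=1+\frac{t_p\,\chi^*(p)}{p^s-\chi^*(p)}=1+t_p\sum_{j\geq1}\frac{\chi^*(p)^j}{p^{js}}.
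\end{equation}
Thus \emph{each $v_p(r)$ tends monotonically to $1$ as $r$ increases.}

\subsection{Two estimates}
Put $\beta_s(\chi)=|B_{s,\chi}|/s!$. The first lemma is used for $R_k$ and the second for $S_{2n}$.

\begin{lemma}\label{ratio}
Let $s=\e+2r$ with $r\geq0$. Then
\[
\frac{\beta_{s+2}(\chi)}{\beta_s(\chi)}\geq\frac{9}{4\pi^2\zeta(2)}\quad\text{if }s\geq2,
\qquad\qquad
\frac{\beta_{s+2}(\chi)}{\beta_s(\chi)}\leq\frac{N^2\zeta(3)}{4\pi^2}\quad\text{if }r\geq1.
\]
\end{lemma}

\begin{proof}
For $s\geq2$, the Euler product gives $L(s+2,\chi^*)/L(s,\chi^*)\geq\prod_p(1-p^{-2})=1/\zeta(2)$. The first bound now follows from \eqref{classical}, since $f\geq3$ and the factors $p^{m-1}-\chi^*(p)$ increase with $m$.

By \eqref{alpha}, the second bound follows once we know that $v_p(r+1)/v_p(r)\leq(1-p^{-3})^{-1}$ for every $p$. By monotonicity this ratio is at most $\max\{1,1/v_p(r)\}$, so we may assume $v_p(r)<1$. If $p\notin T$, then $v_p(r)=(1+p^{-s})^{-1}$ with $s\geq3$. If $p\in T$, then $\chi^*(p)=1$ and $v_p(r)\geq1-p^{1-s}$, with $s\geq4$ by \eqref{eps}. Either way $v_p(r)\geq1-p^{-3}$.
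\end{proof}

\begin{lemma}\label{weights}
For $r\geq1$ we have $\alpha_r=\sum_{\nu\geq1}w(\nu)\nu^{-2r}$, where $w(1)=1$ and
\[
-\tfrac12\leq w(\mu)w(\nu)\leq1\quad(\mu,\nu\geq1),\qquad\qquad w(\nu)\geq-1/\nu\quad(2\leq\nu\leq5).
\]
\end{lemma}

\begin{proof}
By \eqref{series}, the expansion holds for the multiplicative function with $w(p^j)=t_p\,\chi^*(p)^jp^{-j\e}$. We have $|w(p^j)|\leq(p-1)/p^j$, which is less than $1$, and at most $1/4$ if $j\geq2$. Also $w(p)\geq-1/p$. Indeed, either $t_p\,\chi^*(p)\geq-1$, or $p\in T$ and $\chi^*(p)=1$, in which case $w(p)\geq-(p-1)/p^2$ by \eqref{eps}. This proves the claim for $\nu=2,3,4,5$, and shows that every $w(p^j)$ lies in $[-\frac12,1]$. That interval is closed under multiplication.
\end{proof}

\section{\bf Zeros of \texorpdfstring{$R_k(x;\chi,\psi)$}{Rk}}

\begin{lemma}\label{EK}
Let $J\geq0$, $c_0>0$ and $c_1\geq c_2\geq\dots\geq c_J\geq0$. Then $g(u)=\sum_{j=0}^Jc_ju^{2j}$ has no zero in the disk $|1-2u|\leq1$.
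\end{lemma}

\begin{proof}
Clearly $g(0)$ and $g(1)$ are positive. Every other point of the disk satisfies $\re u\geq|u|^2$ and $0<|u|<1$. With $c_{J+1}=0$, summation by parts gives
\[
(u^{-1}-u)\,g(u)=c_0(u^{-1}-u)+\sum_{j=1}^{J}(c_j-c_{j+1})(u-u^{2j+1}).
\]
The right side has positive real part, because $\re(u^{-1}-u)=(|u|^{-2}-1)\re u>0$ and $\re(u-u^{2j+1})\geq|u|^2-|u|^3>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainR}]
Let
\[
P(x)=\sum_{s=2}^{k-1}\frac{B_{s,\chi}}{s!}\frac{B_{k-s,\psi}}{(k-s)!}\left(\frac{x-1}{M}\right)^{k-s-1},
\]
a real polynomial of degree at most $k-3$. In \eqref{Rdef} the term $s=1$ vanishes, and every nonzero term has $(-1)^{k-s}=\psi(-1)$. Hence
\begin{equation}\label{reflect}
R_k(x)=P(x)+\psi(-1)\,x^{k-2}P(1/x).
\end{equation}

Put $\e=\e(\psi)$ and $u=(1-x)/2$. As $R_k\not\equiv0$, the sum defining $P$ has a nonzero term. Its nonzero terms are then exactly those with $k-s=\e+2j$, where $0\leq j\leq J=\lfloor(k-\e-2)/2\rfloor$. By \eqref{alpha}, both Bernoulli factors alternate in sign with $j$, so
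\[
P(x)=\pm\left(\frac{2u}{M}\right)^{\e-1}\sum_{j=0}^Jc_ju^{2j},\qquad
c_j=\left(\frac2M\right)^{2j}\beta_{k-\e-2j}(\chi)\,\beta_{\e+2j}(\psi)>0.
\]
For $1\leq j<J$, we apply the first bound of Lemma~\ref{ratio} to $\chi$ and the second to $\psi$. Since $\zeta(2)\zeta(3)<2$, we get
\[
\frac{c_{j+1}}{c_j}\leq\frac4{M^2}\cdot\frac{4\pi^2\zeta(2)}{9}\cdot\frac{M^2\zeta(3)}{4\pi^2}=\frac49\,\zeta(2)\zeta(3)<1.
\]
By Lemma~\ref{EK}, every zero $z$ of $P$ satisfies $|z|\geq1$.

Now let $|x|<1$. For each such $z$ we have $|x-z|^2-|1-\bar zx|^2=(|z|^2-1)(1-|x|^2)\geq0$. As $P$ is real, it follows that
\begin{equation}\label{blaschke}
\frac{x^{k-2}P(1/x)}{P(x)}=x^{k-2-\deg P}\prod_{P(z)=0}\frac{1-\bar zx}{x-z}
\end{equation}
has modulus at most $|x|<1$. So $R_k(x)\neq0$ by \eqref{reflect}. Finally, \eqref{reflect} gives $x^{k-2}R_k(1/x)=\psi(-1)R_k(x)$, so there are no zeros with $|x|>1$ either.
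\end{proof}

\section{\bf Zeros of \texorpdfstring{$S_{2n}(x;\chi,\chi)$}{S2n}}

Suppose that $S_{2n}(x;\chi,\chi)\not\equiv0$, and put $\e=\e(\chi)$ and $d=n-\e$. Then $d\geq0$, and inserting \eqref{alpha} in \eqref{Sdef} gives
\begin{equation}\label{reduce}
S_{2n}(x;\chi,\chi)=Cx^{\e-1}H(x^2),\qquad H(y)=\sum_{r=0}^da_ry^r,\qquad a_r=\alpha_r\alpha_{d-r}>0,
\end{equation}
with $C\neq0$. Since $a_r=a_{d-r}$, the function $F(\theta)=e^{-id\theta/2}H(e^{i\theta})$ is real. We write $m=\lfloor d/2\rfloor$.

\subsection{Arbitrary characters}

\begin{proposition}\label{allbuttwo}
The polynomial $H$ vanishes at $d-2$ or more distinct points of $\Sone$.
\end{proposition}

\begin{proof}
If $d$ is odd, then $H(-1)=0$. So we may assume $d\geq4$. We claim that
\begin{equation}\label{claim}
\im H(y)>0\qquad\text{if } y=e^{i\theta},\quad 0<\theta<\pi,\quad y^d=-1.
\end{equation}
Since $\im H(e^{i\theta})=\sin(d\theta/2)F(\theta)$, the claim makes $F$ alternate in sign at the $m$ points $(2j-1)\pi/d$, $1\leq j\leq m$. This gives $m-1$ zeros of $H$ on the open upper semicircle. With their conjugates, and $-1$ if $d$ is odd, we have $d-2$ zeros.

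To prove \eqref{claim}, fix such a $y$. For $q>0$, summing a geometric series gives
\begin{equation}\label{geometric}
\im\sum_{r=1}^{d-1}(qy)^r=\im\frac{1+q^d}{1-qy}=\frac{(1+q^d)\,q\sin\theta}{|1-qy|^2}=\frac{1+q^d}{2}\,K(q)\cot\frac\theta2,
\end{equation}
where $K$ is the rescaled Poisson kernel
\[
K(q)=\frac{q|1-y|^2}{|1-qy|^2}=\frac{q|1-y|^2}{(1-q)^2+q|1-y|^2}.
\]
We have $K(1)=1$ and $K(1/q)=K(q)$. Moreover, as $|1-y|^2\leq4$,
\begin{equation}\label{kernel}
0<K(q)\leq\frac{4q}{(1+q)^2}\leq4q.
\end{equation}

The two outer terms of $H(y)$ cancel, because $y^d=-1$. For $1\leq r\leq d-1$, Lemma~\ref{weights} gives the absolutely convergent expansion
\[
a_r=\sum_{\mu,\nu\geq1}\frac{w(\mu)w(\nu)}{\mu^{2d}}\left(\frac{\mu^2}{\nu^2}\right)^r.
\]
We use \eqref{geometric} with $q=\mu^2/\nu^2$, and then the symmetry in $\mu$ and $\nu$, to obtain
\[
\tan\frac\theta2\,\im H(y)
=\sum_{\mu,\nu\geq1}w(\mu)w(\nu)\,\frac{\mu^{-2d}+\nu^{-2d}}2\,K\!\left(\frac{\mu^2}{\nu^2}\right)
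=\sum_{\mu,\nu\geq1}\frac{w(\mu)w(\nu)}{\mu^{2d}}\,K\!\left(\frac{\mu^2}{\nu^2}\right).
\]
In the last sum, the term $\mu=\nu=1$ equals $1$. By Lemma~\ref{weights} and \eqref{kernel}, a term with $\mu=1$ and $2\leq\nu\leq5$ is at least $-4\nu/(\nu^2+1)^2$, and any other term is at least $-2\mu^{2-2d}\nu^{-2}\geq-2\mu^{-6}\nu^{-2}$. Therefore
\begin{equation}\label{final}
\tan\frac\theta2\,\im H(y)\geq1-\left(\frac8{25}+\frac{12}{100}+\frac{16}{289}+\frac{20}{676}\right)-\sum_{\nu\geq6}\frac2{\nu^2}-2\zeta(2)\bigl(\zeta(6)-1\bigr).
\end{equation}
Since $\sum_{\nu\geq6}\nu^{-2}<1/5$, $\zeta(2)<1.65$ and $\zeta(6)<1.018$, the right side exceeds $1-0.53-0.4-0.06>0$.
\end{proof}

\subsection{Characters without exceptional zeros}

\begin{proposition}\label{none}
If $\chi$ is primitive and even, or if $\e=3$, then all zeros of $H$ lie on $\Sone$.
\end{proposition}

\begin{proof}
In both cases the Euler product for $\alpha_r$ is valid for all $r\geq0$, and \eqref{euler} shows that $v_p(0)$ lies between $1-p^{-2}$ and $(1-p^{-2})^{-1}$. Each $v_p(r)$ tends monotonically to $1$, so
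\[
\sum_{r=1}^m\left|\log\frac{a_r}{a_{r-1}}\right|
\leq\sum_{r=1}^d\left|\log\frac{\alpha_r}{\alpha_{r-1}}\right|
\leq\sum_p|\log v_p(0)|\leq\log\zeta(2).
\]
For the first inequality, note that $a_r/a_{r-1}$ is the quotient of $\alpha_r/\alpha_{r-1}$ by $\alpha_{d+1-r}/\alpha_{d-r}$, and that the indices $r$ and $d+1-r$, for $1\leq r\leq m$, are all distinct. In particular $a_r\leq\zeta(2)a_0$ for all $r$. By the mean value theorem and the bound $\log\zeta(2)<1/2$,
\begin{equation}\label{variation}
\sum_{r=1}^m|a_r-a_{r-1}|\leq a_0\,\zeta(2)\log\zeta(2)<a_0.
\end{equation}

This is the condition of Lakatos and Losonczi \cite{LL} for $(1-y)H(y)$, as in \cite[Section 2]{LS}, and we finish in the usual way. Pairing opposite terms of $(1-y)H(y)$ gives
\[
F(\theta)\sin\frac\theta2=a_0\sin\frac{(d+1)\theta}2+\sum_{r=1}^m(a_r-a_{r-1})\sin\frac{(d+1-2r)\theta}2.
\]
By \eqref{variation}, $F$ has sign $(-1)^j$ at $\theta=(2j+1)\pi/(d+1)$ for $0\leq j\leq d$. Hence it has $d$ zeros in $(0,2\pi)$.
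\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainS}]
If all zeros of $H$ lie on $\Sone$, then \eqref{reduce} gives the first alternative. Otherwise let $z\notin\Sone$ be a zero of $H$. Then $z\neq0$, and $1/z$ is a second such zero. By Proposition~\ref{allbuttwo}, these two zeros are simple and there are no others off $\Sone$. Now $\bar z$ is also a zero and $\bar z\neq1/z$, so $z$ is real. It is negative, since $H$ has positive coefficients. Thus $\{z,1/z\}=\{-\rho,-1/\rho\}$ with $\rho>1$, and \eqref{reduce} gives the second alternative. The last assertion is Proposition~\ref{none}, because an odd character with $B_{1,\chi}=0$ has $\e=3$.
\end{proof}

\section{\bf Concluding remarks}

The proof of Theorem~\ref{mainR} also shows that every zero of $R_k$ other than $x=1$ is simple. Indeed, $P$ does not vanish on $\Sone\setminus\{1\}$ by Lemma~\ref{EK}. The quotient \eqref{blaschke} is a nonconstant finite Blaschke product, so its derivative has no zero on $\Sone$, and the assertion follows from \eqref{reflect}.

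The test for exceptional zeros in \cite[Theorem 4.1]{P} can be read off as well. For $d\geq2$, removing from $H$ the $d-2$ zeros found in Proposition~\ref{allbuttwo} leaves a real quadratic $a_0y^2+by+a_0$ that is positive at $y=1$. Its zeros lie off $\Sone$ exactly when it is negative at $y=-1$. This means $H(-1)<0$ for even $d$, and $H'(-1)<0$ for odd $d$. That test is the starting point for the study of the exceptional zeros as $n\to\infty$ in \cite[Theorems 1.3 and 1.4]{P}, which we have not revisited.

\end{document}
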